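# A short proof of exponential mixing for the white-forced damped nonlinear wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit Martirosyan's theorem on the equation
$$\partial_t^2u+\gamma\partial_tu-\Delta u+f(u)=h(x)+\eta(t,x)$$
in a bounded domain of $\mathbb R^3$. It says that if the white noise $\eta$ acts on sufficiently many Fourier modes, then there is a unique stationary measure and it attracts all solutions exponentially. We derive this from one coupling inequality on a fixed time interval. The inequality follows from a supermartingale estimate, Girsanov's theorem and Jensen's inequality. No irreducibility, higher regularity or abstract mixing criterion is used. The argument also weakens the hypotheses and gives a bound that is polynomial in the initial point.

## 1. Introduction

Let $D\subset\mathbb R^3$ be a bounded domain with smooth boundary. This note concerns the stochastic nonlinear wave (NLW) equation
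$$\partial_t^2u+\gamma\partial_tu-\Delta u+f(u)=h(x)+\eta(t,x),\qquad u|_{\partial D}=0,\tag{1.1}$$
in the phase space $\mathcal H=H^1_0(D)\times L^2(D)$. Here $\gamma>0$, $h\in L^2(D)$, and $f$ is subcritical and dissipative in the sense of (2.1) and (2.2) below. Examples are $\sin u$ and $|u|^\rho u-\lambda u$ with $0<\rho<2$. The noise is
$$\eta(t,x)=\sum_{j\ge1}b_j\dot\beta_j(t)e_j(x),\qquad \mathfrak B:=\sum_{j\ge1}b_j^2<\infty,\tag{1.2}$$
where the $\beta_j$ are independent standard Brownian motions and the $e_j$ are the normalised Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$.

**Main Theorem.** *There is an integer $N$, depending only on $D,\gamma,f$ and on upper bounds for $\|h\|$ and $\mathfrak B$, with the following property. If $b_1,\dots,b_N$ are non-zero, then the Markov process $y(t)=[u(t),\dot u(t)]$ has a unique stationary measure $\mu$, and there are $C,\varkappa>0$ such that*
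$$\bigl|\mathbb E_y\psi(y(t))-(\psi,\mu)\bigr|\le Ce^{-\varkappa t}(1+|y|^2)\tag{1.3}$$
*for all $t\ge0$, all $y\in\mathcal H$ and all 1-Lipschitz functions $\psi:\mathcal H\to\mathbb R$. Consequently, every probability measure $\lambda$ on $\mathcal H$ satisfies*
$$|\mathfrak P_t^*\lambda-\mu|_L^*\le Ce^{-\varkappa t}\int_{\mathcal H}(1+|y|^2)\,\lambda(dy).\tag{1.4}$$

This contains the mixing theorem of Martirosyan [17], which is the first main result of the thesis [18] (Chapter 3), together with its version for finitely many forced modes. There the factor $1+|y|^2$ is replaced by $\exp(\varkappa|y|^4)$, and the hypotheses are stronger: $h\in H_0^1$, $\sum\lambda_jb_j^2<\infty$, and $|f''(s)|\le C(|s|^{\rho-1}+1)$ with $0<\rho<2$. The two large deviation theorems of [18] build on the mixing theorem and are not treated here.

For parabolic equations, ergodicity with finitely many forced modes goes back to [12, 6, 3]; see also the book [13]. For the NLW equation, Barbu and Da Prato [1] proved uniqueness under sign and smallness conditions on $f'$, which Martirosyan removed. His proof combines a bound in a higher Sobolev space, a growth estimate for an intermediate process, irreducibility, and iterated maximal couplings on path space. It ends by invoking the criterion of [13, Theorem 3.1.7].

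The closest work in method is the generalised coupling approach of Butkovsky, Kulik and Scheutzow [4], which rests on the weak Harris theorem [11]. It calls for two separate verifications: contraction for nearby points, and smallness of bounded sets. Its form for stochastic PDEs starts from a pathwise squeezing estimate involving only the uncontrolled trajectory. Such an estimate holds for the sine-Gordon equation [8, 15], but for superlinear $f$ the natural estimate involves both trajectories. Nguyen [19] treats nonlinearities of subquadratic growth, uniformly in a mass parameter, by a gradient estimate, irreducibility and the weak Harris theorem. The critical cubic case lies outside the present note. It is studied with controllability methods in [16] for bounded noise and in [14] for white noise on the torus.

As in [17], we compare a solution with an intermediate process driven by the same noise and by a feedback in the first $N$ modes. Two choices shorten the argument.

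First, the feedback is switched off when the weighted distance $\theta=|y-y'|e^{\delta\mathcal E(y)}$, where $\mathcal E$ is the energy, reaches a fixed level. Until then the intermediate process stays near the solution and needs no energy estimate of its own. Moreover, $\theta^2$ is a supermartingale and the feedback is bounded.

Second, the coupling is tested against $e^{-L\theta}$. The Girsanov density is also an exponential, so Jensen's inequality adds its cost to the final distance. This gives a coupling $(Y,Y')$ with
$$\mathbb E\,e^{-L\theta(Y,Y')}\ge e^{-L\theta(y,y')/2}.$$
For nearby points this is a contraction estimate. For distant points it takes the place of irreducibility and of the small set condition. Only a fixed reduction of the distance is needed, so the time step is determined in advance by the linear damping.

We have not seen this inequality used in the literature, but its ingredients are known. The norm, the energy inequality and the feedback are those of [17]. Intermediate processes and stopped controls appear in [9, 20, 8], and exponential weights on the distance in [10, 4]. Concave distances are used in [7], and bounding an overlap from below by Jensen's inequality goes back to [2]. The way we bring in the Lyapunov function, in Step 1 of Section 2.2, is the calculation behind the weak Harris theorem [11]; it is given in full.

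Section 2 states the coupling inequality and deduces the Main Theorem from it. Sections 3 and 4 contain the energy and stability estimates, and Section 5 proves the inequality. A lemma on the nonlinear term is proved in the Appendix.

### Notation

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(D)$, and $\|u\|_1=\|\nabla u\|$. The orthogonal projection onto the span of $e_1,\dots,e_N$ is $\mathsf P_N$, and $\mathsf Q_N=I-\mathsf P_N$, with $\mathsf Q_0=I$.

The transition function is $P_t(y,\cdot)$, and the Markov operators on functions and measures are $\mathfrak P_t$ and $\mathfrak P_t^*$. The integral of $\psi$ against $\mu$ is $(\psi,\mu)$. The dual-Lipschitz distance $|\mu_1-\mu_2|_L^*$ is the supremum of $|(\psi,\mu_1)-(\psi,\mu_2)|$ over all $\psi$ with $\sup|\psi|+\operatorname{Lip}\psi\le1$. Constants $C,C_i$ do not depend on time or on the initial points.

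## 2. Exponential mixing

### 2.1. Hypotheses and the Cauchy problem

Let $F$ be a primitive of $f$. We assume that
$$f\in C^1(\mathbb R),\qquad f'(s)=o(s^2)\quad\text{as }|s|\to\infty,\tag{2.1}$$
and that, for some $0\le\nu\le\lambda_1/8$ and all $s\in\mathbb R$,
$$F(s)\ge-\nu s^2-C,\qquad f(s)s-F(s)\ge-\nu s^2-C.\tag{2.2}$$
The hypotheses of [17] imply both conditions. The following consequence of (2.1) is proved in the Appendix.

**Lemma 2.1.** *There are numbers $\varepsilon_N$, $N\ge0$, tending to zero, such that for all $u,w\in H^1_0$*
$$\bigl\|\mathsf Q_N[f(u+w)-f(u)]\bigr\|\le\varepsilon_N\bigl(1+\|u\|_1^2+\|w\|_1^2\bigr)\|w\|_1.\tag{2.3}$$

Put $\alpha=\gamma/(2+\gamma^2/\lambda_1)$. For $y=[u,\dot u]\in\mathcal H$, let
$$q=\dot u+\alpha u,\qquad |y|^2=\|u\|_1^2+\|q\|^2.$$
This norm is equivalent to the usual one. The operator $Ay=[\dot u,\Delta u-\gamma\dot u]$ generates a group in $\mathcal H$, and
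$$(Ay,y)_{\mathcal H}=-\alpha\|u\|_1^2-(\gamma-\alpha)\|q\|^2+\alpha(\gamma-\alpha)(u,q)\le-\tfrac34\alpha|y|^2.\tag{2.4}$$
Here we used $\alpha\gamma|(u,q)|\le\frac\alpha4\|u\|_1^2+\alpha\gamma^2\lambda_1^{-1}\|q\|^2$. The middle expression in (2.4) defines $(Ay,y)_{\mathcal H}$ for every $y\in\mathcal H$.

Define the energy by
$$\mathcal E(y)=|y|^2+2\int_DF(u)\,dx+c_0.$$
By (2.1), (2.2) and the Poincaré and Sobolev inequalities, we can fix $c_0$ so that
$$1+\tfrac34|y|^2\le\mathcal E(y)\le C(1+|y|^4).\tag{2.5}$$
A solution of (1.1) is a continuous adapted process in $\mathcal H$ satisfying the Duhamel formula.

**Proposition 2.2.** *Equation (1.1) has a unique global solution for each $y\in\mathcal H$, and the solutions form a Feller Markov family. There is $K>0$, depending only on $D,\gamma,f$ and on upper bounds for $\|h\|$ and $\mathfrak B$, such that $\mathcal E_t=\mathcal E(y(t))$ is a continuous semimartingale with*
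$$d\mathcal E_t\le(K-\alpha\mathcal E_t)\,dt+dM_t,\qquad d\langle M\rangle_t\le K\mathcal E_t\,dt,\tag{2.6}$$
*where $M$ is its local martingale part. Moreover,*
$$\mathbb E_y\mathcal E_t\le e^{-\alpha t}\mathcal E(y)+K/\alpha.\tag{2.7}$$

This is standard; the proof is recalled in Section 3.

### 2.2. Main estimate and scheme of the proof

Let $\delta=\alpha/(8K)$ and $K_1=2K/\alpha$, and define $T$ by $e^{-\alpha T/2}=1/8$. For $y,y'\in\mathcal H$, set
$$\theta(y,y')=|y-y'|\,e^{\delta\mathcal E(y)},\qquad U(y,y')=\mathcal E(y)+\mathcal E(y').$$
By (2.5), there is $R\ge1$ such that
$$U(y,y')\le4K_1\quad\text{implies}\quad\theta(y,y')\le R.\tag{2.8}$$
Finally, choose $N\ge1$ so large that
$$4\varepsilon_N\le\alpha\delta,\qquad 8R^2\varepsilon_N\le\alpha/4.\tag{2.9}$$
This is the integer of the Main Theorem. From now on, $b_1,\dots,b_N$ are non-zero.

**Theorem 2.3.** *There is $L>0$ such that, whenever $\theta(y,y')\le R$, the measures $P_T(y,\cdot)$ and $P_T(y',\cdot)$ have a coupling $(Y,Y')$ with*
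$$\mathbb E\,e^{-L\theta(Y,Y')}\ge e^{-L\theta(y,y')/2}.\tag{2.10}$$

Theorem 2.3 is proved in Section 5. We first deduce the Main Theorem from it.

*Proof of the Main Theorem. Step 1: Contraction.* Put $r_0=(1+e^{-LR/2})^{-1}$ and fix $B\ge1$ with $r_0(1+K_1/B)<1$. Define
$$d=1-e^{-L(\theta\wedge R)},\qquad \Phi=\sqrt{d\,(B+U)}.$$
We claim that there is $r\in(0,1)$ such that, for all $y,y'$, some coupling $(Y,Y')$ of $P_T(y,\cdot)$ and $P_T(y',\cdot)$ satisfies
$$\mathbb E\,\Phi(Y,Y')\le r\,\Phi(y,y').\tag{2.11}$$
In this step, $\theta,d,U,\Phi$ without arguments are evaluated at $(y,y')$. For any coupling, (2.7) and the Cauchy–Schwarz inequality give
$$\bigl(\mathbb E\,\Phi(Y,Y')\bigr)^2\le\mathbb E\,d(Y,Y')\cdot\bigl(B+\tfrac12U+K_1\bigr).\tag{2.12}$$

If $\theta\le R$, take the coupling of Theorem 2.3. Then
$$\mathbb E\,d(Y,Y')\le1-e^{-L\theta/2}=\frac{d}{1+e^{-L\theta/2}}\le r_0d,$$
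so the right-hand side of (2.12) is at most $r_0(1+K_1/B)\Phi^2$.

If $\theta>R$, take any coupling. The function $d$ attains its maximum at $(y,y')$, so $\mathbb E\,d(Y,Y')\le d$. Also $U>4K_1$ by (2.8). The right-hand side of (2.12) is therefore at most
$$d\,\bigl(B+\tfrac34U\bigr)\le\frac{B+3K_1}{B+4K_1}\,\Phi^2.$$
This proves (2.11).

*Step 2: Iteration.* We have $|y-y'|\wedge1\le Cd(y,y')$, and $1+|y-y'|^2\le CU(y,y')$ by (2.5). Multiplying these inequalities, we get
$$C^{-1}|y-y'|\le\Phi(y,y')\le\sqrt{B+U(y,y')}.\tag{2.13}$$
Suppose that a Borel function $g$ satisfies $|g(y)-g(y')|\le c\,\Phi(y,y')$ for all $y,y'$. Then $g$ is integrable against each $P_t(y,\cdot)$ by (2.7), and by (2.11) the function $\mathfrak P_Tg$ satisfies the same bound with $cr$ in place of $c$. Hence, for every 1-Lipschitz $\psi$,
$$|\mathfrak P_{nT}\psi(y)-\mathfrak P_{nT}\psi(y')|\le Cr^n\sqrt{B+U(y,y')},\qquad n\ge0.$$
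Let $t,t'\ge nT$. Integrate this inequality against $P_{t-nT}(y,\cdot)\otimes P_{t'-nT}(0,\cdot)$ and use (2.7) and (2.5). The result is
$$|\mathfrak P_t\psi(y)-\mathfrak P_{t'}\psi(0)|\le Cr^n(1+|y|^2).\tag{2.14}$$

*Step 3: The stationary measure.* Consider the Kantorovich metric $\sup|(\psi,\mu_1)-(\psi,\mu_2)|$, where $\psi$ runs over the 1-Lipschitz functions. The probability measures on $\mathcal H$ with finite first moment are complete in this metric, and convergence in it implies weak convergence [21, Chapter 6].

By (2.14) with $y=0$, the measures $P_t(0,\cdot)$ converge to a limit $\mu$ as $t\to\infty$. Letting $t'\to\infty$ in (2.14) with $n=\lfloor t/T\rfloor$ gives (1.3), and integration in $y$ gives (1.4).

For bounded continuous $\psi$, the Feller property yields
$$(\mathfrak P_s\psi,\mu)=\lim_{t\to\infty}\mathfrak P_{t+s}\psi(0)=(\psi,\mu),$$
so $\mu$ is stationary. If $\mu'$ is also stationary and $\psi$ is bounded and Lipschitz, then $(\psi,\mu')=(\mathfrak P_t\psi,\mu')\to(\psi,\mu)$ by (1.3) and dominated convergence. Thus $\mu'=\mu$. ∎

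## 3. Energy estimates for solutions

*Proof of Proposition 2.2.* Let $\zeta=\sum b_j\beta_je_j$. The process
$$z(t)=e^{tA}\int_0^te^{-sA}[0,d\zeta(s)]$$
is continuous in $\mathcal H$. By (2.3) with $N=0$, the map $f:H_0^1\to L^2$ is Lipschitz on bounded sets. For each path $z$, the contraction principle therefore gives a unique maximal solution of
$$y(t)=e^{tA}y+\int_0^te^{(t-s)A}[0,h-f(u(s))]\,ds+z(t).$$
This solution is adapted, depends continuously on $(y,z)$, and can cease to exist only if its norm blows up.

Apply the Itô formula to $\mathcal E([\mathsf P_nu,\mathsf P_n\dot u])$ and let $n\to\infty$. The terms $(f(u),q)$ cancel, and we obtain
$$d\mathcal E_t=\bigl(2(Ay,y)_{\mathcal H}+2(h,q)-2\alpha(f(u),u)+\mathfrak B\bigr)dt+dM_t,\qquad dM_t=2\sum_jb_j(q,e_j)\,d\beta_j.$$
By Young's inequality and (2.2),
$$2(h,q)\le\tfrac\alpha4|y|^2+\tfrac4\alpha\|h\|^2,\qquad-2\alpha(f(u),u)\le-2\alpha\int_DF(u)\,dx+\tfrac\alpha4|y|^2+C.$$
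Together with (2.4), these bound the drift by $K-\alpha\mathcal E_t$. Also $d\langle M\rangle_t\le4\mathfrak B|y|^2dt\le6\mathfrak B\,\mathcal E_t\,dt$, so (2.6) holds once $K\ge6\mathfrak B$.

If $\sigma_n$ is the exit time from the ball of radius $n$, then (2.6) gives
$$\mathbb E\,e^{\alpha(t\wedge\sigma_n)}\mathcal E_{t\wedge\sigma_n}\le\mathcal E(y)+Ke^{\alpha t}/\alpha.$$
In view of (2.5), this excludes blow-up, and Fatou's lemma gives (2.7). The Markov and Feller properties follow from uniqueness and continuous dependence on $y$. ∎

## 4. Stability of solutions

Fix $y,y'$ with $\theta_0:=\theta(y,y')\le R$, and let $y(t)=[u(t),\dot u(t)]$ be the solution issued from $y$. Let $\xi(t)=[w(t),\dot w(t)]$ be the pathwise solution of
$$\partial_t^2w+\gamma\partial_tw-\Delta w+\mathsf Q_N[f(u+w)-f(u)]=0,\qquad\xi(0)=y'-y.\tag{4.1}$$
The intermediate process is $y(t)+\xi(t)$. Set
$$\theta_t=|\xi(t)|\,e^{\delta\mathcal E_t},\qquad\tau=\inf\{t\ge0:\theta_t\ge2R\}.$$
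As in Section 3, $\xi$ is adapted and exists as long as its norm stays bounded. Since $|\xi(t)|\le\theta_t$, it exists for all finite $t\le\tau$. For these $t$, (2.5) gives
$$1+\|u\|_1^2+\|w\|_1^2\le2\mathcal E_t+4R^2.\tag{4.2}$$

The next statement is our version of the Foiaş–Prodi estimate.

**Proposition 4.1.** *For every $t\ge0$,*
$$\mathbb P\{\tau\le t\}\le\Bigl(\frac{\theta_0}{2R}\Bigr)^2,\qquad\mathbb E\bigl[\mathbf 1_{\{\tau>t\}}\theta_t^2\bigr]\le e^{-\alpha t}\theta_0^2.\tag{4.3}$$

*Proof.* For $t\le\tau$, inequalities (2.4), (2.3), (4.2) and (2.9) give
$$\frac d{dt}|\xi|^2\le\Bigl(-\tfrac32\alpha+2\varepsilon_N(2\mathcal E_t+4R^2)\Bigr)|\xi|^2\le\Bigl(-\tfrac54\alpha+\alpha\delta\mathcal E_t\Bigr)|\xi|^2.$$
By the Itô formula, (2.6) and the identity $2\delta K=\alpha/4$,
$$\begin{aligned}e^{-2\delta\mathcal E_t}\,de^{2\delta\mathcal E_t}&\le\bigl(2\delta K-2\alpha\delta\mathcal E_t+2\delta^2K\mathcal E_t\bigr)dt+2\delta\,dM_t\\&\le\bigl(\tfrac14\alpha-\alpha\delta\mathcal E_t\bigr)dt+2\delta\,dM_t.\end{aligned}$$
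In the product $\theta_t^2=|\xi|^2e^{2\delta\mathcal E_t}$ the terms containing $\mathcal E_t$ cancel, leaving
$$d\theta_t^2\le-\alpha\theta_t^2\,dt+2\delta\theta_t^2\,dM_t,\qquad t\le\tau.$$
Thus $e^{\alpha(t\wedge\tau)}\theta_{t\wedge\tau}^2$ is a non-negative local supermartingale, and its mean is at most $\theta_0^2$. Restricting the mean to $\{\tau\le t\}$, where $\theta_\tau=2R$, gives the first inequality. Restricting it to $\{\tau>t\}$ gives the second. ∎

## 5. Proof of Theorem 2.3

We keep the notation of Section 4 and put $G=\{\tau>T\}$.

*Step 1: The Girsanov density.* Define the feedback $a$ and the vector $\varphi=(\varphi_1,\dots,\varphi_N)$ by
$$a(t)=\mathbf 1_{\{t<\tau\wedge T\}}\,\mathsf P_N[f(u+w)-f(u)],\qquad\varphi_j(t)=b_j^{-1}(a(t),e_j).$$
By (2.3) with $N=0$ and (4.2), we have $\|a(t)\|\le\varepsilon_0(2\mathcal E_t+4R^2)|\xi(t)|$ for $t<\tau$. Since $1\le\mathcal E_t\le\delta^{-1}e^{\delta\mathcal E_t}$, it follows that
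$$|\varphi(t)|\le C_1\mathbf 1_{\{\tau>t\}}\theta_t\le2RC_1.\tag{5.1}$$
In particular, $\varphi$ is bounded, and Girsanov's theorem [5, Chapter 10] applies. It says that
$$Z=\exp\Bigl(-\sum_{j\le N}\int_0^T\varphi_j\,d\beta_j-\frac12\int_0^T|\varphi|^2dt\Bigr)$$
has mean one, and that under the measure $Z\,d\mathbb P$ the processes $\beta_j+\int_0^\cdot\varphi_j\,dt$ for $j\le N$ and $\beta_j$ for $j>N$ are independent Brownian motions.

By (5.1) and (4.3), $\mathbb E\int_0^T|\varphi|^2dt\le C_1^2\theta_0^2/\alpha$. The Itô isometry and the bound $\theta_0\le R$ then give
$$\mathbb E|\log Z|\le C_2\theta_0.\tag{5.2}$$

*Step 2: The coupling.* Let $y'(t)$ be the solution of (1.1) issued from $y'$ and driven by the shifted Brownian motions, that is, by the force $\eta+a$. Under $Z\,d\mathbb P$, the law of $y'(T)$ is $P_T(y',\cdot)$.

Adding (1.1) and (4.1), we see that $y(t)+\xi(t)$ solves the same problem on $[0,\tau\wedge T]$. By uniqueness,
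$$\theta\bigl(y(T),y'(T)\bigr)=\theta_T\quad\text{on }G.\tag{5.3}$$
Define a measure on $\mathcal H\times\mathcal H$ by
$$\pi(\Gamma)=\mathbb E\bigl[\mathbf 1_G\,(1\wedge Z)\,\mathbf 1_\Gamma\bigl(y(T),y'(T)\bigr)\bigr].$$
Its first marginal is dominated by $P_T(y,\cdot)$, because $1\wedge Z\le1$. Its second marginal is dominated by $P_T(y',\cdot)$, because $1\wedge Z\le Z$. The two remainders have the same mass $m$. Adding to $\pi$ their product divided by $m$ (or nothing, if $m=0$), we obtain the law of a coupling $(Y,Y')$.

*Step 3: Jensen's inequality.* Put $s=\theta_0/(2R)$, so that $s\le1/2$. By (4.3),
$$\mathbb P(G)\ge1-s^2\ge e^{-s}\ge\tfrac12,\qquad\mathbb E[\mathbf 1_G\theta_T]\le e^{-\alpha T/2}\theta_0=\tfrac18\theta_0.$$
We now use (5.3), the bound $1\wedge Z\ge e^{-|\log Z|}$, Jensen's inequality conditionally on $G$, and (5.2). For any $L>0$,
$$\begin{aligned}\mathbb E\,e^{-L\theta(Y,Y')}&\ge\mathbb E\bigl[\mathbf 1_G\,e^{-|\log Z|-L\theta_T}\bigr]\\&\ge\mathbb P(G)\exp\Bigl(-\frac{\mathbb E|\log Z|+L\,\mathbb E[\mathbf 1_G\theta_T]}{\mathbb P(G)}\Bigr)\\&\ge\exp\Bigl(-\Bigl(\frac1{2R}+2C_2+\frac L4\Bigr)\theta_0\Bigr).\end{aligned}$$
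With $L=2/R+8C_2$, this is (2.10). ∎

## 6. Appendix

*Proof of Lemma 2.1.* We have
$$f(u+w)-f(u)=\int_0^1f'(u+sw)\,w\,ds,\qquad1+\|u+sw\|_1^2\le2\bigl(1+\|u\|_1^2+\|w\|_1^2\bigr).$$
The projections $\mathsf Q_N$ tend to zero uniformly on compact subsets of $L^2$. It therefore suffices to show that the set
$$\mathcal S=\Bigl\{\frac{f'(u)\,w}{1+\|u\|_1^2}:\ u,w\in H_0^1,\ \|w\|_1\le1\Bigr\}$$
is totally bounded in $L^2$.

Let $\varepsilon>0$. By (2.1), we can write $f'=g_1+g_2$ with $g_1\in C_0^\infty(\mathbb R)$ and $|g_2(s)|\le\varepsilon(1+s^2)$. For $\|w\|_1\le1$, Hölder's inequality and the embedding $H_0^1\subset L^6$ give
$$\|g_2(u)w\|\le C\varepsilon\bigl(1+\|u\|_1^2\bigr),\qquad\|g_1(u)w\|_{W^{1,3/2}}\le C(g_1)\bigl(1+\|u\|_1\bigr),$$
where the first constant does not depend on $\varepsilon$. The embedding $W^{1,3/2}(D)\subset L^2(D)$ is compact. Hence $\mathcal S$ lies within distance $C\varepsilon$ of a compact set for every $\varepsilon>0$, and so it is totally bounded. ∎
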